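\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Fl}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
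\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}

\begin{document}

\title{Holonomic modules and Duflo's theorem without highest weights.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected reductive group act linearly on a Weyl algebra. We show that every primitive ideal of the algebra of invariants is the annihilator of a simple holonomic module, and that for each central character a single holonomic module of finite length distinguishes all the two-sided ideals. We deduce the same form of Duflo's theorem for all quantized Nakajima quiver varieties, and for the symplectic reflection algebras of all wreath products and of all irreducible symplectic reflection groups in dimension at least twelve, with no restriction on the parameters.
\end{abstract}

\maketitle

\section{Introduction}

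\subsection{}
Two classical theorems tie the ideals in the enveloping algebra of a semisimple Lie algebra to highest weight modules. The first, due to Duflo \cite{D}, says that every primitive ideal is the annihilator of a simple highest weight module. The second, due to Joseph \cite{J} and Bernstein--Gelfand \cite{BG}, says that a two-sided ideal with a given central character is determined by the submodule it generates in the dominant Verma module. Duflo's theorem was extended by Musson and Van den Bergh \cite{MV} to the invariants of a torus in a Weyl algebra, and by Ginzburg \cite{Gi} to algebras with a triangular structure, among them the rational Cherednik algebras.

These results all depend on a theory of weights. Many algebras which otherwise resemble enveloping algebras have no such theory: in general this is so for the invariants of a non-abelian reductive group in a Weyl algebra, for quantized quiver varieties, and for symplectic reflection algebras whose group preserves no Lagrangian subspace. They do however have a class of small modules, the holonomic modules of Losev \cite{L2}, which contains the highest weight modules in the classical cases. It is thus natural to ask whether \textit{every primitive ideal is the annihilator of a simple holonomic module}. The results of \cite{L2} describe the support of a given simple holonomic module in terms of its annihilator, but they do not produce modules with a prescribed annihilator, and we know of no general result of this kind in the absence of weights.

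We answer the question affirmatively for the invariants $W^G$ of any connected reductive group $G$ acting linearly on a Weyl algebra $W$ (Corollary \ref{duflo}). In fact we prove the analogue of the theorem of Joseph and Bernstein--Gelfand: for each central character there is a holonomic module $\Delta$ of finite length such that $\Ann(\Delta/I\Delta)=I$ for every ideal $I$ with that central character (Theorem \ref{generator}). The answer is also affirmative for the quantizations of the quiver varieties of an arbitrary quiver (Theorem \ref{quiver}), and for the symplectic reflection algebras of all wreath products and of all irreducible symplectic reflection groups in dimension at least $12$ (Theorem \ref{SRA} and Corollary \ref{SRAcor}). Aspherical parameters, and parameters at which localization fails, are allowed. We do not settle the question for the remaining symplectic reflection groups, nor for arbitrary symplectic singularities.

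The module $\Delta$ is obtained by taking the fibre of a bimodule at a generic point, as in the proof by Beilinson and Bernstein \cite{BB2} of Casselman's submodule theorem. On a flag variety homogeneity ensures that such a fibre loses nothing, but on a vector space it kills every constituent with small support. We therefore take the fibre with respect to a generic polarization of the Weyl algebra, which need not be stable under $G$. This gives an exact functor which detects all the constituents at once.

In section \ref{setup} we recall the algebras and the notion of holonomicity which we use. In section \ref{coinv} we show that the coinvariants of a holonomic $W$-module under a Borel subalgebra form a holonomic $W^G$-module of finite length. In section \ref{standard} we construct $\Delta$ and prove the theorems on $W^G$. In section \ref{HC} we show how to move Duflo's theorem along a Harish-Chandra bimodule, and in section \ref{applications} we apply this to quiver varieties and symplectic reflection algebras. The Appendix contains the facts about isotropic subvarieties which we need.

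\section{Invariants of Weyl algebras and holonomic modules.}
\label{setup}

\subsection{}
We work over $\C$. Modules are left modules and ideals are two-sided unless we say otherwise. Let $B$ be an algebra with an exhaustive non-negative filtration such that $\gr B$ is a finite algebra over a finitely generated graded commutative ring $R$. A finitely generated $B$-module $M$ has a good filtration, and the support of $\gr M$ is a closed subset $\Supp M\subset \Spec R$ which does not depend on the filtration. Its dimension is the Gelfand--Kirillov dimension of $M$.

\begin{definition}
Let $Y$ be an affine Poisson variety with finitely many symplectic leaves. A closed subset $Z\subset Y$ is \textit{isotropic} if, for every leaf $S$, the symplectic form of $S$ vanishes on the smooth locus of every subvariety of $Z\cap S$. Following \cite{L2}, a finitely generated module supported on $Y$ is \textit{holonomic} if its support is isotropic.
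\end{definition}

Subquotients of holonomic modules are clearly holonomic. For the Weyl algebra this is the usual notion.

\subsection{}
\label{weyl}
Let $V$ be a symplectic vector space and $W$ its Weyl algebra, filtered by placing $V$ in degree $1$. We identify $V$ with $V^*$ by the symplectic form, so that $\gr W=\C[V]$. Let $G$ be a connected reductive group with a homomorphism $G\to \mathrm{Sp}(V)$, and let $U=U(\g)$. The embedding of $\mathfrak{sp}(V)$ in $W$ as symmetrized quadratic elements gives a $G$-equivariant homomorphism $\Phi\colon U\to W$ such that $[\Phi(\xi),\cdot\,]$ is the action of $\xi\in\g$. Its symbol is the moment map $m\colon V\to\g^*$.

The algebra $W^G$ commutes with $\Phi(U)$, so $\Phi$ maps the centre $Z(\g)$ of $U$ to the centre of $W^G$. For a character $\psi$ of $Z(\g)$ set
\[
U_\psi=U/(\ker\psi)U,\qquad W_\psi=W/\Phi(\ker\psi)W,\qquad A_\psi=W^G/\Phi(\ker\psi)W^G.
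\]
Since $G$ is reductive we have $(W_\psi)^G=A_\psi$. As $W^G$ has countable dimension, its centre acts by scalars on any simple module, so every primitive ideal of $W^G$ comes from some $A_\psi$. The quantum Hamiltonian reduction
\[
A^0_\lambda=\Big(W\Big/\sum_{\xi\in\g}(\Phi(\xi)-\lambda(\xi))W\Big)^G
\]
at a character $\lambda$ of $\g$ is likewise a quotient of some $A_\psi$.

Let $\pi\colon V\to V/\!/G$ be the quotient map, let $\mathcal N\subset\g^*$ be the nilpotent cone, and put $X=\pi(m^{-1}(\mathcal N))$. Taking symbols of elements of $\ker\psi$ we see that every finitely generated $A_\psi$-module is supported on $X$. The Poisson variety $X$ has finitely many leaves (Lemma \ref{leaves}), so we may speak of holonomic $A_\psi$-modules.

\subsection{}
\label{BBsection}
Let $\Fl$ be the flag variety of $G$ and fix a Borel subalgebra $\bb\in\Fl$. For a character $\nu$ of $\bb$ and a $U$-module $E$ we write
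\[
E_\nu=\C_\nu\otimes_{U(\bb)}E=E\Big/\sum_{\xi\in\bb}(\xi-\nu(\xi))E.
\]
We need the following form of the localization theorem. It holds for singular as well as regular central characters.

\begin{Theorem}[\cite{BB1}, \cite{BB2}]
\label{BB}
For every $\psi$ there is a $G$-equivariant sheaf $\cD$ of twisted differential operators on $\Fl$ with $\Gamma(\cD)=U_\psi$ such that $\Gamma$ is exact on quasi-coherent $\cD$-modules. Consequently the functor $\Loc=\cD\otimes_{U_\psi}(\cdot)$ satisfies $\Gamma\circ\Loc\cong \mathrm{id}$. There is a character $\nu=\nu(\psi)$ of $\bb$ such that the fibre of $\cD$ at $\bb$ is the right module $\C_\nu\otimes_{U(\bb)}U$, and hence the fibre of $\Loc(E)$ at $\bb$ is $E_\nu$.
\end{Theorem}

Call a $U_\psi$-module $E$ \textit{weakly equivariant} if it has a rational $G$-action for which the action map $U_\psi\otimes E\to E$ is equivariant.

\begin{cor}
\label{conservative}
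Let $\nu=\nu(\psi)$. If a $G$-equivariant morphism $E\to E'$ of weakly equivariant $U_\psi$-modules induces an isomorphism $E_\nu\to E'_\nu$, then it is an isomorphism. In particular $E_\nu\neq0$ if $E\neq0$.
\end{cor}
\begin{proof}
The map $\Loc(E)\to\Loc(E')$ is a morphism of $G$-equivariant quasi-coherent sheaves on a homogeneous space which is an isomorphism on one fibre. Hence it is an isomorphism, and we apply $\Gamma$.
\end{proof}

\section{Borel coinvariants of holonomic modules}
\label{coinv}

\subsection{}
Any $W$-module $M$ is a $U$-module via $\Phi$, and $W^G$ acts on $M_\nu$. In general $M$ is far from being finitely generated over $W^G$. Nevertheless we have the following.

\begin{prop}
\label{finitelength}
Let $M$ be a holonomic $W$-module and $\nu$ a character of $\bb$. Then $M_\nu$ is a $W^G$-module of finite length, and its support is an isotropic subset of $X$.
\end{prop}

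The proof occupies the rest of this section. We realize $M_\nu$ as the space of invariant sections of an equivariant holonomic $\cD$-module, and then descend both properties. The use of equivariant modules to obtain finite length over a Hamiltonian reduction is in the spirit of \cite{L2}.

\subsection{}
Let $P$ be the right module $\C_\nu\otimes_{U(\bb)}U$, made into a left module by the antipode $\sigma$ of $U$. It is a Verma module, with central character $\psi'$ say. Let $\cD$ be the sheaf attached to $\psi'$ by Theorem \ref{BB}, and put
\[
\cW=W\otimes\cD,\qquad \mathbb A=\Gamma(\cW)=W\otimes U_{\psi'}.
\]
If we choose any polarization of $V$, then $\cW$-modules on $\Fl$ become twisted $\cD$-modules on $\C^n\times\Fl$, where $2n=\dim V$. Thus the usual theory of holonomic modules \cite[Chapter 3]{HTT} applies to them. The sheaf $\Loc(P)$ is coherent and is equivariant for a maximal unipotent subgroup, which has finitely many orbits on $\Fl$, so it is holonomic. Hence $\cE=M\otimes\Loc(P)$ is a holonomic $\cW$-module, with global sections $E=M\otimes P$.

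The group $G$ acts on $(\Fl,\cW)$, and the differential of this action is given by commutators with $\Psi(\xi)=\Phi(\xi)\otimes1+1\otimes\xi$. By construction
\begin{equation}
\label{coinvariants}
E/\Psi(\g)E=M_\nu .
\end{equation}

\begin{lemma}
\label{average}
There is a holonomic $\cW$-module $\cF$, with a compatible rational action of $G$ whose differential is $\Psi$, such that $\Gamma(\cF)^G\cong M_\nu$ as $W^G$-modules.
\end{lemma}
\begin{proof}
We average $\cE$ over $G$. View $\C[G]\otimes E$ as the space of functions $f\colon G\to E$, and let $a\in\mathbb A$ and $h\in G$ act by
\[
(a\cdot f)(g)=(g^{-1}a)\,f(g),\qquad (hf)(g)=f(h^{-1}g).
\]
These actions are compatible. Let $L_\xi$ denote the differential of the second, and put $\nabla_\xi=L_\xi-\Psi(\xi)$. The operators $\nabla_\xi$ commute with $\mathbb A$, and satisfy $[\nabla_\xi,\nabla_\eta]=\nabla_{[\xi,\eta]}$ and $[\nabla_\xi,\phi]=L_\xi\phi$ for $\phi\in\C[G]$.

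The same formulas make the pull-back $\widetilde\cE$ of $\cE$ along the map $G\times\Fl\to\Fl$, $(g,y)\mapsto g^{-1}y$, into a $\cD_G\boxtimes\cW$-module. It is obtained from $\cO_G\boxtimes\cE$ by transport along an automorphism of the ringed space $(G\times\Fl,\cD_G\boxtimes\cW)$, namely the one which fixes $\cO_G$, acts by $g$ on $(\Fl,\cW)$ over the point $g$, and replaces $L_\xi$ by $\nabla_\xi$. A coherent module is holonomic exactly when its $\mathcal Ext$ sheaves with values in the sheaf of rings vanish outside degree $\dim G+\dim\Fl+n$, and this condition is preserved by automorphisms. Thus $\widetilde\cE$ is holonomic.

Let $p\colon G\times\Fl\to\Fl$ be the projection and let $\cF$ be the cokernel of
\[
\nabla\colon\g\otimes p_*\widetilde\cE\to p_*\widetilde\cE .
\]
As $G$ is affine and the vector fields $L_\xi$ preserve a volume form, $\cF$ is the top de Rham cohomology of $\widetilde\cE$ along $G$. It is therefore holonomic. The action of $G$ descends to $\cF$, where its differential is $\Psi$.

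Since $\Gamma$ and $(\cdot)^G$ are exact, $\Gamma(\cF)^G$ is the cokernel of
\[
\nabla\colon(\g\otimes\C[G]\otimes E)^G\to(\C[G]\otimes E)^G=E.
\]
Let $\{\xi_i\}$ be a basis of $\g$. The source is spanned by the elements $\sum_i\xi_i\otimes\phi_i\otimes e$, where $e\in E$, $\eta\in\g$ and $\mathrm{Ad}_g\eta=\sum_i\phi_i(g)\xi_i$. Now $\sum_i(L_{\xi_i}\phi_i)(g)=\mathrm{tr}\,\mathrm{ad}(\mathrm{Ad}_g\eta)=0$, so such an element is sent to $-\Psi(\eta)e$. The lemma follows from (\ref{coinvariants}).
\end{proof}

\subsection{}
We can now prove the proposition.

\begin{proof}[Proof of Proposition \ref{finitelength}]
Let $F=\Gamma(\cF)$. A non-zero global section of a simple $\cW$-module generates it, so by exactness it generates the global sections over $\mathbb A$. Thus $\Gamma$ takes simple modules to simple modules or to zero, and $F$ has finite length over $\mathbb A$.

If $v\in F^G$ then $\Psi(\g)v=0$, so $(1\otimes u)v=\Phi(\sigma(u))v$ for all $u\in U$. Any element of $\mathbb A^G$ lifts to some $\sum a_i\otimes u_i\in(W\otimes U)^G$, and it therefore acts on $F^G$ as the element $\sum a_i\Phi(\sigma(u_i))$ of $W^G$. Hence every $W^G$-submodule $S\subset F^G$ is stable under $\mathbb A^G$, and since $G$ is reductive we have $(\mathbb AS)^G=\mathbb A^GS=S$. The map $S\mapsto\mathbb AS$ is thus injective, and $F^G=M_\nu$ has finite length.

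To bound the support, filter $\cW$ by placing $\cO_\Fl$ in degree $0$, $V$ in degree $1$ and vector fields in degree $2$. Choose a $G$-stable good filtration on $\cF$, and let $\Lambda\subset V\times T^*\Fl$ be the support of $\gr\cF$. Over a big cell of $\Fl$ the sheaf $\cW$ is a Weyl algebra with a weight filtration. The dimension of a characteristic variety does not depend on the weights \cite[\S1.4]{SST}, and $\Lambda$ is coisotropic by Gabber's theorem \cite{Ga}, so $\Lambda$ is Lagrangian. The elements $\Psi(\xi)$ have degree $2$ and preserve each step of the filtration, so their symbols kill $\gr\cF$. These symbols are the components of $m+m_\Fl$, where $m_\Fl\colon T^*\Fl\to\mathcal N$ is the Springer map.

Now $\gr F$ embeds in $\Gamma(\gr\cF)$, which is finite over $\C[V\times\g^*]$ because $m_\Fl$ is proper. It is killed by the components of $m+m_\Fl$, so it is already finite over $\C[V]$, and it is supported on the projection $\mathrm{pr}_V(\Lambda)$. Therefore $\gr(F^G)=(\gr F)^G$ is finite over $\C[V]^G$ and is supported on $\pi(\mathrm{pr}_V(\Lambda))$. This set is isotropic by Lemma \ref{image}.
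\end{proof}

\section{Standard modules and Duflo's theorem}
\label{standard}

\subsection{}
Let $\ell\subset V$ be a Lagrangian subspace. It generates a polynomial subalgebra $\Sym\ell$ of $W$, and identifies $W$ with the ring of differential operators on $\ell^*$. For $x\in\ell^*$ let $\delta_{\ell,x}=W\otimes_{\Sym\ell}\C_x$, a simple holonomic $W$-module. For a right $W$-module $N$ we put
\[
\mathsf F_{\ell,x}(N)=N\otimes_W\delta_{\ell,x}=N\otimes_{\Sym\ell}\C_x .
\]
We say that a property holds for \textit{generic} $(\ell,x)$ if, for each $\ell$ in a dense open subset of the Lagrangian Grassmannian, it holds for all $x$ in a dense open subset of $\ell^*$. Finitely many such properties can be satisfied simultaneously.

\begin{lemma}
\label{generic}
Let $N$ be a non-zero finitely generated right $W$-module. For generic $(\ell,x)$ we have $\mathsf F_{\ell,x}(N)\neq0$ and $\Tor_i^{\Sym\ell}(N,\C_x)=0$ for all $i>0$.
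\end{lemma}
\begin{proof}
Choose $0\neq u\in N$, let $I$ be the right ideal annihilating $u$, and let $Y\subset V^*$ be the zero set of $\gr I$. It is non-empty, and it is coisotropic by Gabber's theorem. Thus its tangent space at a smooth point contains a Lagrangian subspace $T$. Suppose that the Lagrangian subspace $\ell^\perp\subset V^*$ is transverse to $T$, which is a dense open condition on $\ell$. Then the restriction map $Y\to\ell^*$ is dominant. The symbol of a non-zero element of $I\cap\Sym\ell$ would be a non-zero polynomial on $\ell^*$ vanishing on the image of $Y$, so $I\cap\Sym\ell=0$. Hence $N$ is not a torsion module over $\Sym\ell$.

Fix such an $\ell$, and give $N$ a good filtration with respect to the order of differential operators on $\ell^*$. By generic freeness there is a non-zero $f\in\Sym\ell$ such that $(\gr N)[f^{-1}]$ is free over $(\Sym\ell)[f^{-1}]$. Its graded pieces are then projective, so $N[f^{-1}]$ is isomorphic to their sum and is free. It is non-zero by the first paragraph, so any $x$ with $f(x)\neq0$ will do.
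\end{proof}

\subsection{}
Fix $\psi$, let $\nu=\nu(\psi)$ be as in Theorem \ref{BB}, and write $A=A_\psi$. Let $Q=W_\nu=(W_\psi)_\nu$. This is an $(A,W)$-bimodule which is cyclic as a right $W$-module.

\begin{definition}
The \textit{standard module} attached to $(\ell,x)$ is the $A$-module
\[
\Delta_{\ell,x}=\mathsf F_{\ell,x}(Q)=(\delta_{\ell,x})_\nu .
\]
\end{definition}

By Proposition \ref{finitelength} standard modules are holonomic and have finite length. Our first result on them is an analogue of Casselman's theorem in the form given in \cite{BB2}.

\begin{Theorem}
\label{casselman}
Let $N$ be a non-zero finitely generated right $A$-module. Then $N\otimes_A\Delta_{\ell,x}\neq0$ for generic $(\ell,x)$.
\end{Theorem}
\begin{proof}
Left multiplication by $\Phi(U)$ and the action of $G$ on $W_\psi$ commute with the left action of $A$. They make $E=N\otimes_AW_\psi$ into a weakly equivariant $U_\psi$-module, with $E^G=N\neq0$. By Corollary \ref{conservative}, $E_\nu=N\otimes_AQ$ is non-zero. It is a finitely generated right $W$-module, and $\mathsf F_{\ell,x}(N\otimes_AQ)=N\otimes_A\Delta_{\ell,x}$. Now apply Lemma \ref{generic}.
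\end{proof}

Here the choice of $(\ell,x)$ depends on $N$. For two-sided ideals a single choice suffices.

\begin{Theorem}
\label{generator}
For generic $(\ell,x)$ the module $\Delta=\Delta_{\ell,x}$ satisfies
\[
\Ann_A(\Delta/I\Delta)=I\quad\text{for every ideal }I\subset A.
\]
\end{Theorem}
\begin{proof}
The algebra $W\otimes W^{\mathrm{op}}$ is a Weyl algebra, and $W$ is a holonomic module for it. Let $G$ act on the first factor only, so that the invariants are $W^G\otimes W^{\mathrm{op}}$. Proposition \ref{finitelength} then shows that $Q$ has finite length as a bimodule. Each of its composition factors is finitely generated as a right $W$-module, since $Q$ is. Choose $(\ell,x)$ so that the conclusion of Lemma \ref{generic} holds for all of them. By induction on length, the higher Tor groups vanish for every bimodule subquotient of $Q$. Hence $\mathsf F=\mathsf F_{\ell,x}$ is exact on such subquotients and kills none of them except $0$.

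Let $I$ be an ideal and put $I'=\Ann_A(\Delta/I\Delta)$, so that $I\subset I'$ and $I\Delta=I'\Delta$. Applying $\mathsf F$ to
\[
0\to I'Q/IQ\to Q/IQ\to Q/I'Q\to0
\]
turns the last map into the isomorphism $\Delta/I\Delta\to\Delta/I'\Delta$. Thus $\mathsf F(I'Q/IQ)=0$, and so $IQ=I'Q$. This says that the morphism
\[
W_\psi/IW_\psi\to W_\psi/I'W_\psi
\]
of weakly equivariant $U_\psi$-modules becomes an isomorphism on applying $(\cdot)_\nu$. By Corollary \ref{conservative} it is an isomorphism, and taking $G$-invariants gives $A/I=A/I'$.
\end{proof}

\begin{cor}
\label{duflo}
The algebra $A_\psi$ has finite length as a bimodule over itself, and each of its prime ideals is the annihilator of a composition factor of $\Delta$. In particular every primitive ideal of $W^G$ is the annihilator of a simple holonomic module.
\end{cor}
\begin{proof}
By the theorem, $I\mapsto I\Delta$ embeds the set of ideals in the set of submodules of $\Delta$, which gives the first claim. Let $J$ be prime and let $L_1,\ldots,L_r$ be the composition factors of $\Delta/J\Delta$. Each $\Ann L_i$ contains $J$. Their product in a suitable order kills $\Delta/J\Delta$, so it lies in $J$. Hence $\Ann L_i=J$ for some $i$.
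\end{proof}

\begin{remark}
Some genericity is needed. If $G=\C^\times$ acts on $V=T^*\C$ in the usual way, $\ell$ is a $G$-stable line and $x=0$, then the Euler operator acts semisimply on $\delta_{\ell,x}$ with integer eigenvalues, and $\Delta_{\ell,x}=0$ for all but countably many $\psi$.
\end{remark}

\section{Harish-Chandra bimodules}
\label{HC}

\subsection{}
\label{HCdef}
The algebras in the next section need not be quotients of $W^G$, nor Morita equivalent to such quotients. We therefore show that a much weaker relation suffices. Put $R=\C[V]^G$ and $A=A_\psi$, and let $B$ be a non-negatively filtered algebra such that $\gr B$ is a finite graded $R$-algebra, with $R$ mapping to its centre. All supports in this section are taken in $\Spec R$, and we write $d(M)=\dim\Supp M$, with $d(0)=-1$.

\begin{definition}
A $(B,A)$-bimodule $C$ is \textit{Harish-Chandra} if it has an exhaustive bimodule filtration, bounded below, such that the left and right actions of $R$ on $\gr C$ coincide and make it a finitely generated $R$-module.
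\end{definition}

We use the following standard facts.
\begin{enumerate}
\item Subquotients of Harish-Chandra bimodules are Harish-Chandra. Such a bimodule is finitely generated on each side, and has the same support on each side.
\item We have $d(B/\Ann_BC)=d(C)=d(A/\Ann_AC)$. Indeed, acting on a finite set of generators of $C$ over $A$ embeds $B/\Ann_BC$ in a power of $C$, while $C$ is a quotient of a power of $B/\Ann_BC$. The other side is similar.
\item If $J\subset B$ is prime and $J'\supsetneq J$ is an ideal, then $d(B/J')<d(B/J)$. This is because $J'/J$ contains a regular element, by Goldie's theorem (see \cite[Chapter 3]{KL}).
\end{enumerate}

\subsection{}
In the following proposition we do not assume that holonomic $B$-modules have finite length.

\begin{prop}
\label{transfer}
Let $J\subset B$ be a prime ideal, and suppose that $J=\Ann_BC$ for some Harish-Chandra $(B,A)$-bimodule $C$. Then $J$ is the annihilator of a simple $B$-module whose support is an isotropic subset of $X$.
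\end{prop}
\begin{proof}
Let $d=d(C)=d(B/J)$, and let $\mathcal I$ be the set of ideals $I\subset A$ with $d(A/I)<d$. It contains $A$. It is closed under products, since $I/II'$ is a finitely generated right $A/I'$-module. By Corollary \ref{duflo} it has a minimal element $I_0$. For $I\in\mathcal I$ minimality gives $II_0=I_0$. Thus $I_0$ lies in every member of $\mathcal I$, and $I_0^2=I_0$.

Put $C_0=CI_0$. Since $d(C/C_0)<d$ we have $C_0\neq0$. We claim that
\begin{equation}
\label{noquotient}
J'C_0=C_0\quad\text{for every ideal }J'\supsetneq J.
\end{equation}
Indeed $d(C_0/J'C_0)<d$ by (3), so by (2) the right annihilator of $C_0/J'C_0$ belongs to $\mathcal I$ and contains $I_0$. As $C_0I_0=C_0$, this quotient is zero.

By Theorem \ref{casselman} there is a standard module $\Delta$ such that $M=C_0\otimes_A\Delta$ is non-zero. For the tensor product filtration $\gr M$ is a quotient of $\gr C_0\otimes_R\gr\Delta$. Hence $M$ is finitely generated over $B$, and $\Supp M\subset\Supp\Delta$ is isotropic. Let $L$ be a simple quotient of $M$ and let $J'=\Ann_BL$, so that $J'\supset J$. If $J'\neq J$ then (\ref{noquotient}) gives $J'M=M$, whence $L=J'L=0$, which is absurd. Therefore $J'=J$.
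\end{proof}

\section{Quiver varieties and symplectic reflection algebras.}
\label{applications}

\subsection{}
\label{quiversetup}
We recall the quantization of Nakajima's varieties, following \cite[\S\S1.4, 2]{BL}. Take any finite quiver, possibly with loops, a dimension vector $v$ and a framing vector $w$. Let $V$ be the cotangent bundle of the space of framed representations, and let $G=\prod_i\mathrm{GL}(v_i)$. For a generic stability condition $\theta$, the quotient $\fM=m^{-1}(0)^{\theta\text{-ss}}/G$, which we assume non-empty, is a conical symplectic resolution of $X'=\Spec\C[\fM]$. The variety $X'$ has finitely many leaves \cite{K}. Since $\fM$ is projective over $V/\!/G$, the natural Poisson morphism $X'\to X$ is finite.

For each character $\lambda$ of $\g$, quantum Hamiltonian reduction gives a sheaf $\cA_\lambda$ of complete filtered algebras on $\fM$, in the conical topology, with $\gr\cA_\lambda=\cO_\fM$. It has no higher cohomology, and $\gr\Gamma(\cA_\lambda)=\C[\fM]$. The algebra $\Gamma(\cA_\lambda)$ is the \textit{quantized quiver variety}. There is a filtered homomorphism $A^0_\lambda\to\Gamma(\cA_\lambda)$ which induces the map $X'\to X$. We do not assume that it is surjective.

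For a character $\chi$ of $G$, tensoring with the quantization of the corresponding line bundle is an equivalence between coherent modules for $\cA_\lambda$ and for $\cA_{\lambda+\chi}$ \cite[\S5.1]{BPW}. We also need the localization theorem of Braden, Proudfoot and Webster, which we state for right modules by applying it to the opposite quantization.

\begin{Theorem}[{\cite[Corollary B.1]{BPW}}]
\label{BPW}
Given $\lambda$, there is a character $\chi$ of $G$ such that $\Gamma$ is an equivalence from coherent right $\cA_{\lambda+\chi}$-modules to finitely generated right $\Gamma(\cA_{\lambda+\chi})$-modules.
\end{Theorem}

\subsection{}
Let $\cP$ be a coherent right $\cA_\lambda$-module with a good filtration such that $P=\gr\cP$ is a vector bundle, $\Ext^i(P,P)=0$ for $i>0$, and $\End(P)$ is non-negatively graded. Then $\cP$ is locally free, the sheaf $\mathcal End(\cP)$ has no higher cohomology, and $B=\End(\cP)$ is a filtered algebra with $\gr B=\End(P)$. In particular $\gr B$ is finite over $\C[X']$, and we may speak of holonomic $B$-modules. The choice $\cP=\cA_\lambda$ gives $B=\Gamma(\cA_\lambda)$.

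\begin{lemma}
\label{link}
For every prime ideal $J\subset B$ there is a character $\psi$ and a Harish-Chandra $(B,A_\psi)$-bimodule whose left annihilator is $J$.
\end{lemma}
\begin{proof}
Tensoring $\cP$ with a quantized line bundle does not change $B$. We may thus assume that $\Gamma$ is an equivalence for right $\cA_\lambda$-modules. Let $A'=\Gamma(\cA_\lambda)$, and let $\psi$ be such that $A^0_\lambda$ is a quotient of $A_\psi$. Put $C=\Gamma(\cP)$, a $(B,A')$-bimodule. Since $\gr C\subset\Gamma(P)$, it is Harish-Chandra as a $(B,A_\psi)$-bimodule.

Every coherent right $\cA_\lambda$-module $\cF$ has a resolution by free modules of finite rank. These are acyclic and $\fM$ has finite cohomological dimension, so $\cF$ is acyclic. Take such a resolution of $\cP$ and apply $\mathcal Hom(\cdot,\cF)$. As $\cP$ is locally free we obtain an acyclic resolution of $\mathcal Hom(\cP,\cF)$, and hence
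\[
\Ext^i_{A'}(C,\Gamma(\cF))=H^i(\fM,\mathcal Hom(\cP,\cF)).
\]
It follows that $C$ has a finite resolution $S_\bullet$ by finitely generated projective right $A'$-modules, and that $\Hom_{A'}(S_\bullet,C)$ is quasi-isomorphic to $B$ as a complex of left $B$-modules.

Next choose a filtered resolution $K_\bullet\to C$ by free $B\otimes A'^{\,\mathrm{op}}$-modules of finite rank which lifts a graded free resolution of $\gr C$. The homology of $B/J\otimes_BK_\bullet$ consists of the bimodules $T_q=\Tor_q^B(B/J,C)$. For the induced filtration $\gr T_q$ is a subquotient of $\Tor_q^{\gr B}(\gr(B/J),\gr C)$, on which the two actions of $R$ agree. Thus each $T_q$ is Harish-Chandra, and $JT_q=0$.

The complex $\Hom_{A'}(S_\bullet,K_\bullet)$ is bounded above, consists of projective left $B$-modules, and is quasi-isomorphic to $B$. Hence
\[
\Hom_{A'}(S_\bullet,B/J\otimes_BK_\bullet)=B/J\otimes_B\Hom_{A'}(S_\bullet,K_\bullet)
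\]
is quasi-isomorphic to $B/J$. The spectral sequence of this double complex shows that $B/J$ has a finite filtration by left $B$-modules whose successive quotients are subquotients of the modules $\Ext^q_{A'}(C,T_q)$. A finite product of the ideals $\Ann_BT_q$ therefore lies in $J$. Since $J$ is prime, $\Ann_BT_q=J$ for some $q$.
\end{proof}

\begin{Theorem}
\label{quiver}
Every prime ideal of $B=\End(\cP)$ is the annihilator of a simple holonomic module. In particular this holds for the quantized quiver variety $\Gamma(\cA_\lambda)$, for every quiver and all $v$, $w$ and $\lambda$.
\end{Theorem}
\begin{proof}
By Lemma \ref{link} and Proposition \ref{transfer}, a prime ideal is the annihilator of a simple module whose support in $X$ is isotropic. Its support in $X'$ lies in the preimage of this set, which is isotropic by Lemma \ref{preimage}.
\end{proof}

\subsection{}
Let $(E,\omega)$ be a symplectic vector space and let $\Sigma\subset\mathrm{Sp}(E)$ be a finite group. Let $c$ be a conjugation invariant function on the set of symplectic reflections in $\Sigma$, that is, the elements $s$ with $\mathrm{rk}(1-s)=2$. The symplectic reflection algebra $H_c(\Sigma)$ of \cite{EG}, with the parameter $t$ equal to $1$, is the quotient of $T(E)\rtimes\Sigma$ by the relations
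\[
[u,u']=\omega(u,u')+\sum_sc(s)\,\omega_s(u,u')\,s,\qquad u,u'\in E,
\]
where $\omega_s$ agrees with $\omega$ on $\mathrm{im}(1-s)$ and has kernel $\ker(1-s)$. Its associated graded algebra is $\Sym E\rtimes\Sigma$ by \cite[Theorem 1.3]{EG}, so supports of modules are subsets of the Poisson variety $E/\Sigma$.

Let $K\subset\mathrm{SL}_2(\C)$ be a finite group, and let $\Sigma_n=K^n\rtimes S_n$ act on $\C^{2n}$. If $K'$ is a subgroup of $K$ containing $[K,K]$, let $\Sigma_n(K,K')$ be the normal subgroup of $\Sigma_n$ consisting of the elements $(k_1,\ldots,k_n)\tau$ with $k_1\cdots k_n\in K'$.

The variety $\C^{2n}/\Sigma_n$ is resolved by a quiver variety $\fM$ for the McKay quiver of $K$. By work of Haiman \cite{H} and Bezrukavnikov--Kaledin \cite{BK}, $\fM$ carries a Procesi bundle $P$, with $\End(P)=\C[\C^{2n}]\rtimes\Sigma_n$ and $\Ext^i(P,P)=0$ for $i>0$. Losev \cite[\S6]{L1} has shown that for every $c$ there is a parameter $\lambda$ and a quantization $\cP$ of such a bundle over $\cA_\lambda$ with
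\begin{equation}
\label{procesi}
H_c(\Sigma_n)\cong\End(\cP)
\end{equation}
as filtered deformations of $\C[\C^{2n}]\rtimes\Sigma_n$. (The result is usually stated for a left module and the opposite of its endomorphism algebra. Our $\cP$ is the dual right module.)

\begin{Theorem}
\label{SRA}
Let $\Sigma$ be a wreath product $\Sigma_n$ with $n\geq1$, or a group $\Sigma_n(K,K')$ with $n\geq3$. For every $c$, each prime ideal of $H_c(\Sigma)$ is the annihilator of a simple holonomic module.
\end{Theorem}
\begin{proof}
For $\Sigma_n$ this follows from (\ref{procesi}) and Theorem \ref{quiver}.

Let $\Sigma=\Sigma_n(K,K')$ with $n\geq3$. A reflection in $\Sigma$ moves at most two of the $n$ planes, so it commutes with one of the factors $K$ of $K^n$, and this factor maps onto $\Sigma_n/\Sigma$. Thus $c$ is invariant under $\Sigma_n$, and we extend it by zero to the remaining reflections of $\Sigma_n$. Put $H'=H_c(\Sigma)$ and $H=H_c(\Sigma_n)$. Then $H=\bigoplus_gH'g$, where $g$ runs over coset representatives for $\Sigma$ in $\Sigma_n$, and each $g$ normalizes $H'$.

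Let $J'\subset H'$ be prime and let $J_0=\bigcap_ggJ'g^{-1}$. The ideal $J_0H$ meets $H'$ in $J_0$, so we may choose an ideal $J\subset H$ which is maximal subject to $J\cap H'=J_0$. If $I\supsetneq J$, then $I\cap H'$ is a $\Sigma_n$-stable ideal strictly containing $J_0$, so it does not lie in $J'$. Since $J'$ is prime, a product of two such ideals $I$ cannot lie in $J$. Thus $J$ is prime, and $J=\Ann_HL$ for a simple holonomic $H$-module $L$.

The module $L$ is finitely generated over $H'$, so it has a maximal $H'$-submodule $L_0$. The intersection $\bigcap_ggL_0$ is a proper $H$-submodule, hence zero. Therefore $L$ is a finite direct sum of simple $H'$-modules $L_i$. They are holonomic by Lemma \ref{preimage}, applied to $\C^{2n}/\Sigma\to\C^{2n}/\Sigma_n$. Now $\bigcap_i\Ann L_i=J_0\subset J'$, so $\Ann L_i\subset J'$ for some $i$. The prime ideal $\Ann L_i$ contains $J_0$, so it contains some $gJ'g^{-1}$. As $g$ has finite order, the inclusions $gJ'g^{-1}\subset\Ann L_i\subset J'$ are equalities.
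\end{proof}

\begin{cor}
\label{SRAcor}
Let $\Sigma\subset\mathrm{Sp}(E)$ be a symplectically irreducible finite group generated by symplectic reflections, with $\dim E\geq12$. For every $c$, each primitive ideal of $H_c(\Sigma)$ is the annihilator of a simple holonomic module.
\end{cor}
\begin{proof}
By Cohen's classification \cite{C}, either $\Sigma$ is conjugate to a group $\Sigma_n(K,K')$, or it is a complex reflection group acting on $E=\mathfrak h\oplus\mathfrak h^*$. The first case is Theorem \ref{SRA}. In the second case $H_c(\Sigma)$ is a rational Cherednik algebra, and by Ginzburg's theorem \cite{Gi} every primitive ideal is the annihilator of a simple highest weight module. Such a module is supported on the isotropic subset $\mathfrak h/\Sigma$.
\end{proof}

\begin{remark}
The same proof applies in dimensions $6$, $8$ and $10$, except for the seven primitive groups in Cohen's list which preserve no Lagrangian subspace. Our method says nothing about these groups, nor in general about groups in dimension $4$, because we do not know how to relate their algebras to a Hamiltonian reduction.
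\end{remark}

\section{Appendix}

\subsection{Isotropic subsets of $X$}
We keep the notation of \S\ref{weyl}. For $a\in\C[V]^G$ let $\xi_a$ denote its Hamiltonian vector field, on $V$ or on $V/\!/G$. For a subgroup $H\subset G$, let $V_H$ be the set of points of $V$ with closed orbit and stabilizer equal to $H$. We use two consequences of Luna's slice theorem \cite{Lu}. First, the sets $V_H$ are locally closed, and they are non-empty for only finitely many conjugacy classes of subgroups $H$, all of them reductive. Second, if $v\in V_H$, then every $H$-invariant linear form on $V$ which vanishes on $\g\cdot v$ is the differential at $v$ of a $G$-invariant polynomial.

\begin{lemma}
\label{tangent}
Let $\mathbb O$ be a coadjoint orbit, and let $\zeta$ be a tangent vector at $v$ to a subvariety of $V_H\cap m^{-1}(\mathbb O)$. Then $\zeta=y\cdot v+\xi_a(v)$ for some $y\in\g$ and $a\in\C[V]^G$.
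\end{lemma}
\begin{proof}
The vector $\zeta$ is fixed by $H$, and so is $dm(\zeta)\in\g\cdot m(v)$. As $H$ is reductive, $dm(\zeta)=y\cdot m(v)$ for some $y\in\g^H$. Then $\zeta-y\cdot v$ is $H$-fixed and lies in $\ker d_vm=(\g\cdot v)^\perp$. Pairing with it is thus an $H$-invariant linear form vanishing on $\g\cdot v$, and so it is the differential of an invariant.
\end{proof}

\begin{lemma}
\label{leaves}
The variety $X$ has finitely many symplectic leaves.
\end{lemma}
\begin{proof}
Let $Z\subset X$ be an irreducible closed Poisson subvariety. The closed orbit over each point of $Z$ lies in $m^{-1}(\mathcal N)$. There are finitely many nilpotent orbits and finitely many classes of subgroups $H$, so $Z$ is dominated by a subvariety of some $V_H\cap m^{-1}(\mathbb O)$. By generic smoothness and Lemma \ref{tangent}, the tangent space to $Z$ at a general point is spanned by Hamiltonian vectors. Thus $Z$ has an open leaf. Its complement is a Poisson subvariety of smaller dimension, and we conclude by induction.
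\end{proof}

\begin{lemma}
\label{image}
Let $\Lambda\subset V\times T^*\Fl$ be a closed $G$-stable Lagrangian subvariety on which $m+m_\Fl$ vanishes. Then $\pi(\mathrm{pr}_V(\Lambda))$ is a closed isotropic subset of $X$.
\end{lemma}
\begin{proof}
Since $m_\Fl$ is proper with image $\mathcal N$, the set $\mathrm{pr}_V(\Lambda)$ is a closed $G$-stable subset of $m^{-1}(\mathcal N)$. Its image under $\pi$ is therefore closed, and it contains the closed orbit over each point of this image.

Let $Z$ be an irreducible subvariety of the image lying in a single leaf. As in the previous proof, $Z$ is dominated by an irreducible subvariety $\widetilde Z\subset\Lambda$ whose projection to $V$ lies in some $V_H\cap m^{-1}(\mathbb O)$. Let $Y_1$ be the closure of $G\widetilde Z$, and let $Y_2$ be the closure in $m_\Fl^{-1}(-\mathbb O)$ of the projection of $G\widetilde Z$ to $T^*\Fl$. The singular loci of $Y_1$ and $Y_2$ are $G$-stable. Hence a general point $(v,q)\in\widetilde Z$ is a smooth point of $Y_1$, and $q$ is a smooth point of $Y_2$. We may also assume that $T_{(v,q)}\widetilde Z$ maps onto $T_zZ$, where $z=\pi(v)$.

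Take a vector in $T_zZ$ and lift it to $\widetilde Z$. By Lemma \ref{tangent}, after subtracting a vector tangent to the $G$-orbit we obtain a lift of the form $(\xi_a(v),\zeta)\in T_{(v,q)}Y_1$. The original vector is then $\xi_a(z)$. Moreover $dm_\Fl(\zeta)=-dm(\xi_a(v))=0$. The smooth locus of $Y_2$ maps submersively to $-\mathbb O$ by equivariance, so $\zeta$ is tangent to a smooth subvariety of a fibre of $m_\Fl$. The symplectic form of $T^*\Fl$ vanishes on any such subvariety: it is exact, the fibre is projective, and holomorphic $1$-forms on a smooth projective variety are closed.

Let $(\xi_{a'}(v),\zeta')$ be a second lift of this kind. A subvariety of a Lagrangian subvariety is isotropic \cite[Proposition 1.3.30]{CG}, so the two lifts are orthogonal. We have just seen that $\zeta$ and $\zeta'$ are orthogonal. Hence $\{a,a'\}(v)=0$, which says that $\xi_a(z)$ and $\xi_{a'}(z)$ are orthogonal in the leaf.
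\end{proof}

\subsection{Finite Poisson morphisms}
The last lemma lets us test holonomicity after a finite map.

\begin{lemma}
\label{preimage}
Let $f\colon Y'\to Y$ be a finite Poisson morphism of affine Poisson varieties with finitely many leaves. Then the preimage of an isotropic subset of $Y$ is isotropic.
\end{lemma}
\begin{proof}
Let $S'\subset Y'$ and $S\subset Y$ be leaves, and give $T=S'\cap f^{-1}(S)$ its reduced structure. The vector fields $\xi_{f^*a}$, for $a\in\C[Y]$, are tangent to $S'$ and preserve the ideal of $f^{-1}(\overline S)$. Hence they are tangent to $T$ and to its singular locus. At each point of $T$ their images span the tangent space of $S$, so any non-empty subvariety of $T$ to which they are all tangent has dimension at least $\dim S$. On the other hand $\dim T\leq\dim S$, since $f$ is finite.

It follows that $T$ is smooth, that these vector fields span its tangent spaces, and that $T\to S$ is \'etale. The identity $\{f^*a,f^*a'\}=f^*\{a,a'\}$ now shows that the symplectic form of $S'$ restricts on $T$ to the pull-back of the symplectic form of $S$. An irreducible subvariety of the preimage of an isotropic set has a dense open subset lying in some $T$, and the lemma follows.
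\end{proof}

\end{document}
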